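\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\half}{{\textstyle\frac{1}{2}}}
\newcommand{\an}[1]{\langle #1\rangle}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cT}{{\cal T}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{HARD PHOTONS FROM GRAVITONS \\ WITH NON-UNIVERSAL COUPLINGS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the tree amplitude for $e^+e^-\to\mu^+\mu^-\gamma$ in five
dimensions, with a bulk photon, any warp factor and any lepton profiles.
Kaluza--Klein photons cancel the $s^2$ growth of the radiative-return cross
section caused by non-universal graviton couplings. In the RS scenario we sum
them in closed form. For initial-state photons carrying at least 40\% of the
beam energy, we prove that the $k_\perp$ spectrum is harder than in the
Standard Model, whatever the couplings.
\end{abstract}

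\section{Introduction}

Models with extra dimensions \cite{ADD,RS} contain a Kaluza--Klein (KK) tower
of massive gravitons, whose exchange modifies the process
\begin{equation}\label{process}
e^-(k_1)+e^+(k_2)\to\mu^-(p_1)+\mu^+(p_2)+\gamma(k).
\end{equation}
Buanes, Dvergsnes and Osland \cite{BDO} computed its cross section with all
Standard-Model (SM) fields on a brane, where each graviton has a single,
universal coupling. Their numerical distributions show harder photons than in
the SM. In the Randall--Sundrum (RS) scenario they also show an enhancement
from radiative return to the gravitons.

When the SM fields propagate in the bulk \cite{DHR,ADPS}, a graviton couples
differently to leptons and to photons. The standard treatment of this case,
available at next-to-leading order in QCD, gives the graviton independent
constant couplings and omits all other new states
\cite{Artoisenet,Das,dEnterria}. The cross section for producing a graviton of
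mass $m$ together with a photon or gluon then grows like $s^2/m^4$. This gives
very hard tails and an early loss of unitarity, and Ref.~\cite{Das} calls for
further degrees of freedom to remove it. The bulk RS model has been considered
as a completion \cite{FK}, but to our knowledge the radiative amplitude has not
been calculated in it.

We shall here obtain three results.
\begin{enumerate}
\item We give the helicity amplitudes for (\ref{process}), with all KK towers
included, for any warp factor and any lepton profiles, Eq.~(\ref{amplitude}).
The brane model of \cite{BDO} is a special case.
\item We show that the KK photons cancel the growth. The radiative-return cross
section tends to an explicit constant, Eq.~(\ref{limit}). In the RS scenario it
is found in closed form at all energies.
\item We prove that, above a sharp threshold in the photon energy, the
initial-state spectrum divided by the SM one increases strictly with $k_\perp$
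for \emph{all} couplings. At high energy the brane result is moreover a lower
bound, Eq.~(\ref{floor}).
\end{enumerate}

We keep the variables of \cite{BDO}: $s=(k_1+k_2)^2$, $s_3=(p_1+p_2)^2$,
$x_3=E_\gamma/\sqrt s=\half(1-s_3/s)$, and the angle $\theta$ between the
photon and the beam. Diagrams in which the graviton has virtuality $s_3$ are
called ISR, and those in which it has virtuality $s$ are called FSR. We work at
tree level, with one graviton exchange and massless leptons.

\section{Couplings}

Let the fifth dimension be an interval $z_0\le z\le z_1$, with line element
\begin{equation}
e^{2A(z)}\Bigl[\Bigl(\eta_{\mu\nu}+2\sum_n\psi_n(z)h^n_{\mu\nu}(x)\Bigr)
dx^\mu dx^\nu-dz^2\Bigr],
\end{equation}
where $A$ is smooth. Matter is minimally coupled, lepton flavour is conserved,
and the gauge fields and gravity have no brane kinetic terms. The graviton and
photon profiles obey \cite{DHR,Chivukula}
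\begin{equation}\label{modes}
\psi_n''+3A'\psi_n'=-m_n^2\psi_n,\qquad
Lf_j\equiv f_j''+A'f_j'=-M_j^2f_j,
\end{equation}
with vanishing derivatives at both ends. We normalize
$\int e^{3A}\psi_n^2=\overline M_\text{Pl}^{\,-2}\int e^{3A}$. The $f_j$ are
orthonormal in the product $(f,\tilde f)=\int e^Af\tilde f/\int e^A$, so the
ordinary photon has $f_0=1$.

The kinetic term of each chiral lepton $\ell$ defines a probability
distribution in $z$, which may be concentrated on either brane. We write
$\rho_\ell(f)$ for the average of $f$ over it. A lepton of charge $e_\ell$
couples to the $j$th photon with strength $e_\ell\rho_\ell(f_j)$. For traceless
$h^n_{\mu\nu}$, the graviton interactions that we need are
\begin{equation}\label{lagr}
{\cal L}=-h^n_{\mu\nu}\Bigl[\rho_\ell(\psi_n)\,T_\ell^{\mu\nu}
-\sum_{i,j}(f_if_j,\psi_n)\,F_i^{\mu\sigma}F_j{}^\nu{}_\sigma\Bigr],
\end{equation}
where $T_\ell^{\mu\nu}$ is the gauge-invariant lepton stress tensor of QED.

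Consider one massive graviton and one lepton, and drop the labels $n$ and
$\ell$. The lepton coupling is $c=\rho(\psi)$. In the diagram where the real
photon is attached to the graviton vertex, any KK photon may connect that vertex
to the lepton pair. For a pair of squared mass $s$, the photon coupling is
therefore replaced by the form factor
\begin{equation}\label{g}
g(s)=\sum_{j\ge0}\lambda_j\,\frac{s}{s-M_j^2},\qquad
\lambda_j=\rho(f_j)\,(f_j,\psi).
\end{equation}
The constant-coupling model keeps only $g(0)=\lambda_0$. The brane model has
$g=c$.

The residues obey two sum rules,
\begin{equation}\label{sumrules}
\sum_j\lambda_j=c,\qquad
\sum_j\lambda_jM_j^2=\rho\bigl(m^2\psi+2A'\psi'\bigr)\equiv b\,m^2 .
\end{equation}
To see this, recall that in a regular Sturm--Liouville problem with Neumann
conditions the $f_j$ are uniformly bounded and $M_j=j\pi/(z_1-z_0)+O(1/j)$.
Since $\psi'$ vanishes at the ends, $M_j^2(f_j,\psi)=-(f_j,L\psi)$. Applying
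Green's identity again gives $M_j^4(f_j,\psi)=(f_j,L^2\psi)$ plus a bounded
boundary term. Hence $(f_j,\psi)$ and $\lambda_j$ are $O(M_j^{-4})$, and the
expansions of $\psi$ and $-L\psi=m^2\psi+2A'\psi'$ in the $f_j$ converge
uniformly. Their averages are (\ref{sumrules}).

The departure from universality is thus
\begin{equation}\label{d}
d(s)\equiv g(s)-c=\sum_{j\ge1}\frac{\lambda_jM_j^2}{s-M_j^2}
=\frac1s\Bigl[b\,m^2+\sum_{j\ge1}\frac{\lambda_jM_j^4}{s-M_j^2}\Bigr].
\end{equation}
The last sum has bounded numerators. It is $O(|s|^{-1/2}\ln|s|)$ when
$|s|\to\infty$ with $\sqrt s$ kept at least a fixed distance from the poles.
All high-energy limits below are meant in this sense.

\section{Amplitudes}

Take all momenta outgoing. Let $(1,2)$ be the radiating lepton pair and $(3,4)$
the other one, with momenta $q_i$. Particles 1 and 3 have negative helicity and
charges $e_1$ and $e_3$. A right-handed field is described by its left-handed
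conjugate, so this covers all non-vanishing cases. With the spinor conventions
of \cite{Dixon}, $s_{ij}=\an{ij}[ji]=2q_i\cdot q_j$, we set
\begin{equation}
Q=q_1+q_2+k,\quad t=2q_1\cdot k,\quad u=2q_2\cdot k,\quad
Q^2=s_{12}+t+u=s_{34}.
\end{equation}

We first identify the diagrams. The pair $(3,4)$ has the current
$\cJ'^\mu=\langle3|\gamma^\mu|4]$ and the stress tensor
$\cT'^{\mu\nu}=\half(\cJ'^\mu v^\nu+\cJ'^\nu v^\mu)$, where $v=\half(q_3-q_4)$.
Its angular momentum along its own axis is $\pm1$, so it does not couple to the
radion or any other scalar. The tensor $\cT'$ is transverse and traceless, and
the numerator of the unitary-gauge graviton propagator acts on it as the
identity. Only the transverse traceless part of the radiating tensor $\cT$ is
then needed, on or off shell.

Since $f_0$ is constant, the real photon cannot turn a lepton into a KK lepton,
and it does not occur in $F_{\mu z}$. The neutral kinetic terms are diagonal in
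the photon and $Z$ fields, so there is no graviton--photon--$Z$ vertex. What
remains is emission from the two lepton legs, the contact diagram, and the
exchange of the photon tower.

A transverse traceless tensor is fixed by its contractions with the null vectors
\begin{equation}
\zeta^\mu=\half\langle a|\gamma^\mu|\tilde a],\qquad
|\tilde a]=Q|a\rangle,\qquad \zeta\cdot Q=0,
\end{equation}
where $a$ is an arbitrary spinor. This is the chiral-spinor description of a
massive particle \cite{AHH}. Give the photon positive helicity, with
$\epsilon^\mu=\langle a|\gamma^\mu|k]/(\sqrt2\an{ak})$. Then
$\epsilon\cdot\zeta=0$, and the contact diagram vanishes. Define
\begin{equation}
\begin{gathered}
X=\an{1a}\an{2k},\qquad Y=\an{2a}\an{1k},\qquad \Pi=\an{12}\an{1k}\an{2k},\\
W=tX+uY=\an{1k}\an{2k}\langle a|Q|k].
\end{gathered}
\end{equation}
The Schouten identity gives $\an{12}\an{ak}=X-Y$ and
\begin{equation}\label{ids}
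[\tilde a1]=\frac{Q^2Y-W}{\an{12}\an{1k}},\qquad
[\tilde a2]=\frac{W-Q^2X}{\an{12}\an{2k}} .
\end{equation}
For the vector current contracted with $\zeta$, emission from legs 1 and 2 gives
\begin{equation}\label{current}
\begin{gathered}
\cJ_1=\frac{\sqrt2e_1\an{1a}^2[\tilde a2]}{\an{ak}\an{1k}},\qquad
\cJ_2=\frac{\sqrt2e_1\an{1a}^2[\tilde a1]}{\an{ak}\an{2k}},\\
\cJ\cdot\zeta=\cJ_1+\cJ_2=-\frac{\sqrt2e_1Q^2\an{1a}^2}{\an{1k}\an{2k}} .
\end{gathered}
\end{equation}
The vertex of $\zeta_\mu\zeta_\nu T_\ell^{\mu\nu}$ is the current vertex times
$\zeta\cdot p$, where $p$ is the fermion momentum leaving it. Using
$\zeta\cdot q_i=\half\an{ia}[\tilde ai]$ and (\ref{ids}), we find
\begin{align}
\cT_\ell&=-\cJ_1\,\zeta\cdot q_2+\cJ_2\,\zeta\cdot q_1
=(\cJ\cdot\zeta)\,\frac{Y(Q^2X-W)^2-X(Q^2Y-W)^2}{2Q^2\Pi\,(X-Y)}\nonumber\\
&=(\cJ\cdot\zeta)\,\frac{Q^4XY-W^2}{2Q^2\Pi}.
\end{align}
With $q=q_1+q_2$ and $\cJ_0^\mu=\langle1|\gamma^\mu|2]$, the exchange of a
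massless photon with unit graviton coupling gives
\begin{align}
\cT_\gamma&=-\frac{2e_1}{s_{12}}\,(\zeta\cdot k)
\bigl[(\zeta\cdot q)(\epsilon\cdot\cJ_0)-(\epsilon\cdot q)(\zeta\cdot\cJ_0)\bigr]
\nonumber\\
&=-\frac{e_1\an{1a}^2\langle a|Q|k]^2}{\sqrt2\,\an{12}}
=(\cJ\cdot\zeta)\,\frac{W^2}{2Q^2\Pi}.
\end{align}
The sum $c\,\cT_\ell+g\,\cT_\gamma$ therefore contains the SM current as a
factor:
\begin{equation}\label{factor}
\cT^{\mu\nu}\zeta_\mu\zeta_\nu=(\cJ\cdot\zeta)(V\cdot\zeta),\qquad
V\cdot\zeta=\frac{Q^2}{2\Pi}\Bigl[c\,XY+d(s_{12})\,\frac{W^2}{Q^4}\Bigr].
\end{equation}
Here we use that each quadratic form in $a$ equals $V\cdot\zeta$ for a unique
vector $V$ orthogonal to $Q$.

We now attach the second pair, for which
\[
\cJ'\cdot\zeta=\frac{Q^2\an{3a}^2}{\an{34}},\qquad
v\cdot\zeta=-\frac{Q^2\an{3a}\an{4a}}{2\an{34}} .
\]
The vectors represented by $\an{\alpha a}\an{\beta a}$ and
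$\an{\gamma a}\an{\delta a}$ have the scalar product
$(\an{\alpha\gamma}\an{\beta\delta}+\an{\alpha\delta}\an{\beta\gamma})/Q^2$.
Rotational invariance fixes this form, and $v^2=-Q^2/4$ fixes its
normalization. By (\ref{factor}),
$\cT\cdot\cT'=\half[(\cJ\cdot\cJ')(V\cdot v)+(\cJ\cdot v)(V\cdot\cJ')]$. A term
$\an{\alpha a}\an{\beta a}$ in $V\cdot\zeta$ thus contributes
\[
-\frac1{4\an{34}}\Bigl[\an{\alpha3}\an{\beta4}+\an{\alpha4}\an{\beta3}
+2\frac{\an{14}}{\an{13}}\an{\alpha3}\an{\beta3}\Bigr]
\]
to $\cT\cdot\cT'/\cJ\cdot\cJ'$. This ratio is then $cK_0+dK_1$, with
\begin{align}
K_0&=-\frac{s_{34}}8\,\frac{\an{13}\an{24}+3\an{14}\an{23}}{\an{12}\an{34}},
\nonumber\\
K_1&=\frac{\an{1k}\an{2k}\an{34}[4k]\,\langle1|q_3-q_4|k]}
{4s_{34}\an{12}\an{13}} .
\end{align}

Let $c_n$ and $d_n$ refer to the radiating pair and $c_n'$ to the other one.
The propagator sums are
\begin{equation}\label{towers}
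\Delta=\sum_V\frac{g_1^Vg_3^V}{s_{34}-M_V^2},\quad
D_0=\sum_n\frac{c_nc_n'}{s_{34}-m_n^2},\quad
D_1=\sum_n\frac{d_n(s_{12})\,c_n'}{s_{34}-m_n^2}.
\end{equation}
The first runs over the photon, the $Z$ and their towers, with couplings
$g_i^V$ to particle $i$. The numerators are bounded, so the sums converge.
Adding the radiation from both pairs, we obtain
\begin{equation}\label{amplitude}
{\cal M}=-\frac{2\sqrt2\,e_1s_{34}\an{13}^2}{\an{1k}\an{2k}\an{34}}
\bigl[\Delta-D_0K_0-D_1K_1\bigr]+(1,2\leftrightarrow3,4).
\end{equation}
For a photon of negative helicity one exchanges $1\leftrightarrow2$,
$3\leftrightarrow4$ and the two kinds of brackets, at fixed couplings and up to
an overall sign. The $\Delta$ term has the familiar form of the SM amplitude
\cite{CALKUL}. The brane model has $D_1=0$ and no vector towers. Widths may be
inserted in the denominators of (\ref{towers}) and of the first sum in
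(\ref{d}), so we allow complex coefficients from now on.

\section{Cross sections}

We integrate over the direction of the pair $(3,4)$ in the rest frame of $Q$.
For radiation from the pair $(1,2)$, this removes the interference between
spin 1 and spin 2 and leaves the spin sums $\|\cJ\|^2$ and $\|\cT\|^2$. Let $R$
be their ratio $\|\cT\|^2/\|\cJ\|^2$, with each summed over photon helicities,
in units of the same ratio for a non-radiating pair with $c=1$ and the same
$Q^2$.

Linear forms in $a$ carry a rotationally invariant Hermitian product, with
$\|\an{ia}\|^2=|2q_i\cdot Q|$. Hence
\[
\|X\|^2=\pm u(s_{12}+t),\quad \|Y\|^2=\pm t(s_{12}+u),\quad
\|X-Y\|^2=\pm s_{12}(t+u),
\]
with the upper sign for FSR and the lower one for ISR. The Gram determinant of
$X$ and $Y$ is $\Omega^2\equiv Q^2|\Pi|^2=Q^2s_{12}tu$. These relations show
that their Hermitian product is real and equal to $\pm tu$. In an orthonormal
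basis $\hat x,\hat y$ with $\hat x$ along $X$, we may therefore write
\[
\|X\|\,Y=\pm(tu\,\hat x+\Omega\,\hat y),\qquad
\|X\|\,W=\pm u\,(tQ^2\hat x+\Omega\,\hat y).
\]
The bracket in (\ref{factor}) becomes
$\pm(\kappa_0\hat x^2+\kappa_1\hat x\hat y+\kappa_2\hat y^2)$, where
\begin{equation}
\begin{gathered}
\kappa_0=tu\Bigl[c+\frac{t\,d}{s_{12}+t}\Bigr],\qquad
\kappa_1=\Omega\Bigl[c+\frac{2tu\,d}{Q^2(s_{12}+t)}\Bigr],\\
\kappa_2=\frac{u\,\Omega^2d}{Q^4(s_{12}+t)} .
\end{gathered}
\end{equation}
The current is proportional to $\hat x^2$, and the spin-2 states $\hat x^4$,
$\hat x^3\hat y$, $\hat x^2\hat y^2$ have squared norms in the ratio
$1:\frac14:\frac16$. For a photon of positive helicity the normalized ratio is
thus $(4|\kappa_0|^2+|\kappa_1|^2+\frac23|\kappa_2|^2)/\Omega^2$. By
(\ref{current}), this helicity has the weight $(s_{12}+t)^2/tu$. The other one
follows from $t\leftrightarrow u$.

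To write the weighted mean, we introduce
\begin{equation}
r=\frac{s_{12}}{Q^2},\quad w=\frac{tu}{Q^4}=\frac{r\,k_\perp^2}{Q^2},\quad
S=\frac{(s_{12}+t)^2+(s_{12}+u)^2}{Q^4}=r^2+1-2w .
\end{equation}
For ISR, $r=s/s_3>1$ and $k_\perp$ is measured from the beam. For FSR, $r<1$
and $k_\perp$ is measured from the muon axis in the dimuon rest frame. In both
cases $0\le w\le(r-1)^2/4$. The result is
\begin{equation}\label{R}
R=|c|^2+\frac{k_\perp^2}{Q^2}\,\frac{H(S)}{S},\qquad
H(S)=4S|c|^2+4B\Re(cd^*)+C|d|^2,
\end{equation}
\begin{equation}
B=2S-r(r+1),\qquad C=4r(r^2+1-S)+\bigl(4+\tfrac23r^2\bigr)(S-2r).
\end{equation}
For $d=0$ this is $R=|c|^2(1+4k_\perp^2/Q^2)$, which is equivalent to the
graviton-emission formula of \cite{GRW}. For constant real couplings, the
on-shell spin sum was obtained in \cite{Artoisenet}.

Each lepton helicity configuration contributes $s^3|D_0|^2/(5120\pi)$ to the
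unpolarized two-body cross section. With the usual radiator for vector exchange
\cite{BM}, the ISR spectrum is therefore
\begin{equation}\label{spectrum}
\frac{d^2\sigma_\text{ISR}}{dx_3\,d(\cos\theta)}
=\frac{\alpha x_3}{\pi}\,\frac Sw
\Bigl[\sigma_V(s_3)+\frac{s_3^3}{5120\pi}\sum_\text{hel}R\Bigr].
\end{equation}
Here $\sigma_V$ is the two-body cross section for vector exchange, and $R$ is
evaluated with $(c,d)\to(D_0,D_1)$. At fixed photon energy, all the change of
shape relative to the SM is contained in $R$.

Our result on the spectrum is the following. \emph{Let $c$ and $d$ be complex
numbers, not both zero, and let $g=c+d$. At fixed $r$, the ratio $R$ increases
strictly with $k_\perp$ in each of these cases:}
\begin{itemize}
\item[(a)] \emph{ISR with $r\ge r_*$, for all $c$ and $d$. Here
$r_*\simeq1.661$, so this includes every $x_3\ge1/5$.}
\item[(b)] \emph{ISR at any photon energy, if $\Re(cg^*)\ge0$.}
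\item[(c)] \emph{FSR at any photon energy, if $\Re(cg^*)\ge|c|^2/3$.}
\end{itemize}
\emph{For every $1<r<r_*$ there are real $c$ and $d$ for which $R$ decreases at
small $k_\perp$.}

For the proof, put $S_0=r^2+1$. Since $H$ is a first-degree polynomial in
$S=S_0-2w$, differentiation of (\ref{R}) gives
\begin{equation}\label{slope}
Q^2\frac{\partial R}{\partial k_\perp^2}=\frac{H(\tilde S)}{\tilde S},\qquad
\tilde S=\frac{S^2}{S_0},\qquad \frac{(r+1)^4}{4S_0}\le\tilde S\le S_0 .
\end{equation}
The lower limit exceeds $S_1=r(r+1)/4$. For (a) it is then enough that $H$, as
a Hermitian form in $(c,d)$, be positive semidefinite at $S_0$ and positive
definite at $S_1$. This is decided by the sign of $SC-B^2$. At $S_0$, with
$y=r-1$,
\begin{align}\label{poly}
3(SC-B^2)&=2(r^2+1)(r^2+6)(r-1)^2-3(r^2-r+2)^2\nonumber\\
&=2y^6+8y^5+23y^4+30y^3+13y^2-12y-12 .
\end{align}
The coefficients change sign once, so there is exactly one positive root, which
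defines $r_*-1$. The polynomial is negative at $y=0.66$ and positive at
$y=2/3$, so $1.66<r_*<5/3$. At $S_1$ we have $B=-2S_1$ and
\begin{equation}
SC-B^2=\tfrac16\,rS_1\,(r^3+11r^2-6r-24).
\end{equation}
The cubic increases for $r>1$ and is positive at $r=1.66$. This proves (a). For
$1<r<r_*$ the expression (\ref{poly}) is negative. The choice $d=-2Bc/C$, with
$B$ and $C$ taken at $S_0$, then makes the slope (\ref{slope}) negative at
$k_\perp=0$.

For (b) and (c), we rearrange $H$ as
\begin{align}
H(S)={}&4r\bigl[(r-1)|c|^2+(3-r)\Re(cg^*)\bigr]+4(S-2r)|g|^2\nonumber\\
&+\bigl[4r(S_0-S)+\tfrac23r^2(S-2r)\bigr]|d|^2 .
\end{align}
Since $\tilde S-2r\ge(r-1)^4/(4S_0)>0$, the last two terms have a positive sum
at $\tilde S$. The first term is non-negative in case (c), and in case (b) for
$r\le3$. Larger $r$ is covered by (a). This completes the proof.

An increasing ratio of two distributions orders their normalized tails. In
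cases (a) and (b), at a given photon energy and with any cut on $\theta$, the
fraction of ISR photons above any value of $k_\perp$ inside the accepted range
is therefore larger than in the SM. Case (a) uses nothing about $c$ and $d$. It
holds on and between the resonances, including the interference of different
gravitons.

We can also bound the size of the effect. Minimizing over $d$ gives
$H\ge4|c|^2(S-B^2/C)$. For ISR, $(r+1)^2/2\le S\le r^2+1$. This implies
$0<B<S$ and $C\ge\frac23(r^2+6)\,S\,(r-1)^2/(r+1)^2$, so that
\begin{equation}\label{floor}
R\ge|c|^2\Bigl[1+(1-\delta)\frac{4k_\perp^2}{s_3}\Bigr],\qquad
\delta=\frac{3(r+1)^2}{2(r^2+6)(r-1)^2}.
\end{equation}
The brane result is the right-hand side with $\delta=0$. For $\sqrt s\ge3m$ one
has $\delta<0.03$ on a resonance of mass $m$. At a given electronic width, no
photon coupling or KK spectrum can then lower the hard term by more than 3\%.

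For a narrow graviton $G$, we integrate (\ref{spectrum}) over the peak and use
$\Gamma_{\ell\ell}=m^3(c_L^2+c_R^2)/(320\pi)$. Removing the branching ratio
leaves
\begin{equation}\label{return}
\frac{d\sigma_{ee\to\gamma G}}{d(\cos\theta)}
=\frac{\alpha(r-1)}{64r^2}\sum_{L,R}\Bigl[c^2\,\frac Sw+\frac{H(S)}r\Bigr],
\qquad r=\frac s{m^2},
\end{equation}
where $c$ and $d(s)$ are the electron couplings and
$w=\frac14(r-1)^2\sin^2\theta$. The first term has the SM shape and falls like
$1/s$ at fixed angle. The second needs no angular cut, and integrates to
\begin{align}\label{hard}
\sigma_H=\frac{\alpha(r-1)}{72r^3}\sum_{L,R}\bigl[&6(r^2+r+1)\,c^2
+3(r^2+r+4)\,c\Re d\nonumber\\
&+(r-1)^2(r^2+3r+6)\,|d|^2\bigr].
\end{align}
A constant $d\neq0$ gives the $s^2/m^4$ growth of \cite{Artoisenet,Das}. In the
five-dimensional theory, Eq.~(\ref{d}) gives $r\,d\to b$, and instead
\begin{equation}\label{limit}
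\sigma_H\to\frac{\alpha}{72}\sum_{L,R}\bigl(6c^2+b^2\bigr),\qquad
b=\rho\Bigl(\psi+\frac{2A'\psi'}{m^2}\Bigr),
\end{equation}
with the angular distribution $1+\cos^2\theta$. The amplitude thus grows no
faster than with universal couplings, although the calculation applies only
below the five-dimensional cutoff. For electrons on either brane, $\psi'=0$ and
$b=c$. Moving the photon into the bulk then multiplies the asymptotic cross
section by exactly $7/6$, for every warp factor and every massive graviton.

\section{The RS scenario}

For $A=-\ln(z/z_0)$ the photon tower can be summed exactly. By (\ref{g}),
$g(s)=\rho(U)$, where $U$ is the unique solution of $(s+L)U=s\psi$ with $U'=0$
at both ends. Put $\chi=\psi'/z$. The graviton equation in (\ref{modes}) gives
\[
L\psi=-m^2\psi+2\chi,\qquad z\chi'=2\chi-m^2\psi,\qquad L\chi=-m^2\chi .
\]
It follows by substitution that
\begin{equation}\label{U}
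U(z)=\frac{s\,\psi(z)}{s-m^2}
-\frac{2s}{(s-m^2)^2}\Bigl[\frac{\psi'(z)}z+m^2\Phi(z)\Bigr],
\end{equation}
where $(s+L)\Phi=0$, with $\Phi'=\psi/z$ at both ends. With $p=\sqrt s$ and
$Z_\nu(x,y)=J_\nu(x)Y_0(y)-Y_\nu(x)J_0(y)$, this function is
\begin{equation}\label{Phi}
\Phi(z)=\frac{z}{p\,Z_0(pz_1,pz_0)}
\Bigl[\frac{\psi(z_1)}{z_1^2}Z_1(pz,pz_0)
-\frac{\psi(z_0)}{z_0^2}Z_1(pz,pz_1)\Bigr],
\end{equation}
as is checked from $\partial_z[zZ_1(pz,y)]=pzZ_0(pz,y)$. Equations
(\ref{return}), (\ref{U}) and (\ref{Phi}) give the radiative return to any RS
graviton, with one average over the electron profile.

For a large hierarchy we neglect powers of $z_0/z_1$. The masses are
$m_n=\beta_n/z_1$, with $J_1(\beta_n)=0$, and we write
$\psi_n(z_1)=1/\Lambda_\pi$. The profile is proportional to
$z^2[J_2(m_nz)+\frac\pi4m_n^2z_0^2\,Y_2(m_nz)]$, so that
$\psi_n(z_0)/z_0^2=1/[\Lambda_\pi z_1^2J_0(\beta_n)]$.

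Consider first electrons at $z_0$, the limiting case of warped flavour models.
Then $c$ is negligible, and the graviton is produced through $g$ alone. With
$\xi=pz_1$, the small-argument expansions of the Bessel functions in
(\ref{Phi}) give
\begin{equation}\label{UV}
g(s)=\frac{2\beta_n^2}{\Lambda_\pi(\xi^2-\beta_n^2)^2}\;
\frac{1-J_0(\xi)/J_0(\beta_n)}
{\bigl[\ln\frac{2}{pz_0}-\gamma_E\bigr]J_0(\xi)+\frac\pi2Y_0(\xi)} .
\end{equation}
At $s=0$ this reduces to the known two-photon coupling \cite{DHR},
\[
g(0)=\frac{2[1-J_0(\beta_n)]}{\Lambda_\pi\beta_n^2J_2(\beta_n)\ln(z_1/z_0)} .
\]
The cross section is that of the constant-coupling model multiplied by
$|g(s)/g(0)|^2$. Away from the poles, and to leading order in
$1/\ln(z_1/z_0)$,
\begin{equation}
\frac{g(s)}{g(0)}=\frac{J_0(\xi)-J_0(\beta_n)}
{(r-1)^2\,J_0(\xi)\,[1-J_0(\beta_n)]} .
\end{equation}

For the lightest graviton, the factor in the cross section tends to $1.7$ at
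threshold. At $\sqrt s=1.83\,m_1$ and $2.66\,m_1$ ($\xi=\beta_2,\beta_3$),
which lie between the photon resonances, it is $0.09$ and $1.4\times10^{-4}$.
The constant-coupling model is thus wrong by almost four orders of magnitude
before $\sqrt s$ reaches $3m_1$. The KK photons never decouple from this
process, since $M_1\simeq2.4/z_1$ lies below $m_1\simeq3.8/z_1$.

For electrons at $z_1$ we have $c=1/\Lambda_\pi$, and in the same approximation
\begin{equation}
\frac{g(s)}c=\frac r{r-1}-\frac{2r}{(r-1)^2}\,\frac{J_1(\xi)}{\xi J_0(\xi)} .
\end{equation}
This tends to 1 both at threshold and at high energy, although the coupling to
two real photons is suppressed by $1/\ln(z_1/z_0)$.

\section{Summary}

With gauge fields in the bulk, the non-universality of the graviton couplings
enters (\ref{process}) through a form factor $d(s)$, which falls like $1/s$ or
faster. This removes the anomalous growth of radiative return. The hardening of
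the spectrum observed in \cite{BDO} holds for all couplings for ISR photons
with $x_3\ge1/5$. The monotonicity statements concern ISR and FSR separately,
at fixed photon energy and without cuts on the other lepton pair. The ISR--FSR
interference is contained in (\ref{amplitude}), but we claim no inequality for
it.

Cancellations by completeness of KK modes are known from gauge-boson scattering
\cite{Csaki} and from graviton pair production \cite{dGV,Chivukula}, and
(\ref{sumrules}) applies that idea to the graviton--photon channel. For
universal couplings, the absence of anomalous growth in this channel was
discussed in \cite{Gill}. The vertex with one KK photon was used in \cite{ACDK}
for the decay $G_1\to\gamma_1\gamma$. The overlap behind (\ref{UV}) is
analogous to the tensor-meson transition form factor of holographic QCD
\cite{Colangelo}. Equation (\ref{return}) does not depend on the decay mode, so
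it also applies to the single-photon signal of \cite{Rai}, and to decays into
heavy SM particles, which dominate when the leptons are near $z_0$.

For hadron colliders, $q\bar q\to gG$ has the same diagrams, with KK gluons in
place of KK photons. Its cross section is (\ref{return}) with
$\alpha\to4\alpha_s/9$. The process $qg\to qG$ follows by crossing, with $d$ at
spacelike argument, where (\ref{d}) also holds. At tree level, the fixed-angle
growth behind the hard jet tails of \cite{Artoisenet,Das} is therefore
cancelled in the same way.

\end{document}
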